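\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dlog}{d\log}
\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}

\begin{document}

\centerline{\Large\textbf{Quantization of necklace Lie algebras beyond the Moyal case}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We use Kontsevich-type integrals to extend the Moyal product and coproduct of Ginzburg and Schedler to every unimodular double Poisson bracket on a path algebra. The coproduct is multiplicative, and coassociative up to an inner automorphism. For brackets of degree at most two we obtain a Hopf algebra. An example shows that the inner automorphism cannot be removed in general.
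\end{abstract}

\section{Introduction}

\subsection{Reminder on the Moyal case.}
We work over $\C$. Let $Q$ be a finite quiver and $P$ its path algebra, with paths written from left to right. The space $L=P/[P,P]$ has a basis of \emph{necklaces}: closed paths up to rotation, including the trivial paths $1_i$. For an arrow $a$ from $i$ to $j$ put
\[
D_a(a_1\cdots a_p)=\sum_{a_r=a}a_1\cdots a_{r-1}1_i\ot 1_ja_{r+1}\cdots a_p .
\]
Let $\Rep_N$ be the space of representations with dimension vector $N$. Taking traces gives algebra maps $\tr_N:\Sym L\to\C[\Rep_N]$. They are \emph{asymptotically injective}: their kernels have zero intersection \cite[\S1.4]{GS}.

If $Q$ is a double quiver, $\Rep_N$ carries the constant bracket $\{e_{ij},e^*_{kl}\}=\delta_{kj}\delta_{il}$. In this case Schedler \cite{S} made $L$ a Lie bialgebra and quantized it. Ginzburg and Schedler \cite{GS} then expressed the product and the coproduct as Moyal exponentials on $(\Sym L)[h]$. Their formulas rely on the bracket being constant.

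\subsection{The double Poisson analogue.}
Let $\db{a,b}=\db{a,b}'\ot\db{a,b}''$ be any double Poisson bracket on $P$, linear over the vertex idempotents. By Van den Bergh \cite{VdB}, the formula
\[
\{a_{ij},b_{kl}\}=\db{a,b}'_{kj}\,\db{a,b}''_{il}
\]
defines a Poisson structure $\pi$ on each $\Rep_N$. For $f\in L$ there is a derivation $X_f$ of $P$ with $X_f(a)_{ij}=\{a_{ij},\tr f\}$, and $\{g,f\}=X_f(g)$ is a Lie bracket on $L$. Following \cite{AKKN,Ta}, define
\begin{equation}\label{delta}
\delta(f)=\sum_{a\in Q}D_a\bigl(X_f(a)\bigr)\in L\ot L .
\end{equation}
For the constant bracket this is Schedler's cobracket.

Write $x^\alpha$ for the matrix entries of the arrows, and $\pi^{\alpha\beta}=\{x^\alpha,x^\beta\}$. Call the double bracket \emph{unimodular} if $\sum_\alpha\p_\alpha\pi^{\alpha\beta}=0$ on every $\Rep_N$. Some condition of this kind is needed, because the modular vector field is the obstruction to skew-symmetry of $\delta$ \cite{Ta}.

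Call the bracket \emph{filtered} if the arrows have positive weights such that every term of $\db{a,b}$ has total weight at most that of $a\ot b$. Every bracket of degree at most two is filtered. The following are unimodular and filtered:
\begin{itemize}
\item all constant brackets;
\item the linear brackets with $\Rep_N=\mathfrak{gl}_N(\mathfrak a)^*$, where $\mathfrak a$ is a finite-dimensional algebra in which left and right multiplications have equal traces;
\item the Sklyanin bracket
\[
\db{T(u),T(v)}=\frac{T(u)\ot T(v)-T(v)\ot T(u)}{u-v},\qquad T(u)=\sum_{a=0}^d x_au^a .
\]
\end{itemize}
For the last one, note that $\db{x_a,x_b}=\sum r_{ab}^{cd}x_c\ot x_d$ has divergence $N\sum_{a,d}(r_{ab}^{ad}+r_{ab}^{da})x_d$, and here $r$ is skew in its upper indices.

\subsection{Quantization of unimodular brackets.}
Put $H=(\Sym L)[[h]]$. Tensor products of such modules are taken over $\C[[h]]$ and completed.

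\begin{thm}\label{main}
For every unimodular double Poisson bracket on $P$, the integrals \eqref{star} and \eqref{cop} define a product $*$ and a coproduct $\Delta$ on $H$ with the following properties.
\begin{enumerate}
\item[(a)] The product is associative and unital, and $\Delta$ is a counital algebra homomorphism. For $f,g\in L$,
\[
f*g\equiv fg+\tfrac h2\{f,g\},\qquad
\Delta f\equiv f\ot1+1\ot f+\tfrac h2\delta(f)\pmod{h^2},
\]
and $\delta$ is skew.
\item[(b)] There is $\varphi\in1+hH^{\ot3}$ such that
\[
(1\ot\Delta)\Delta f=\varphi*(\Delta\ot1)\Delta f*\varphi^{-1}\qquad(f\in H).
\]
\item[(c)] If the bracket is filtered, then $(H,*,\Delta)$ is a Hopf algebra, and so $L$ is a Lie bialgebra. For the constant bracket on a double quiver, $*$ and $\Delta$ are exactly the operations of \cite{GS}.
\item[(d)] Each $\tr_N$ is a homomorphism to Kontsevich's logarithmic star product on $\Rep_N$. Under the trace maps, $\Delta$ becomes a Harish-Chandra homomorphism from $\Rep_{N_1+N_2}$ to $\Rep_{N_1}\times\Rep_{N_2}$, in the sense of \S\ref{hc}.
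\end{enumerate}
\end{thm}

One would like to drop the word ``filtered'' from (c). This is impossible.

\begin{thm}\label{ex}
There is a unimodular double Poisson bracket for which $\delta$ violates the co-Jacobi identity. In particular, no coassociative coproduct quantizes this $\delta$.
\end{thm}

We do not prove the pentagon identity for $\varphi$, and we do not treat non-unimodular brackets.

\subsection{Relation to earlier work.}
Safonkin \cite{Sa} lifted Kontsevich's star product \cite{Ko} to double Poisson brackets on free algebras. The product above is a variant of his, and the new part is the coproduct. Schedler's construction was extended to a differential graded setting in \cite{CEG} and to two parameters in \cite{CHLZ}. It was related to skein algebras in \cite{KT}, which also treats an algebra quantizing the linear bracket of a genus zero surface. None of these treats general nonlinear brackets. Once $L$ is known to be a Lie bialgebra, \cite{EK} quantizes it abstractly, but gives no maps to quantized representation spaces.

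We use Kontsevich's method of Stokes' formula with his logarithmic propagator, which was made rigorous in \cite{ARTW}. Graph formulas for Harish-Chandra homomorphisms of linear Poisson structures appear in \cite{CT}. The quotient in \S\ref{hc} is the Cartan subquotient studied in \cite{Lo}, and \cite{Go} interprets Turaev's skein coproduct as parabolic restriction.

Our main tool is an exponentially twisted propagator for the off-diagonal matrix entries, suggested by the irregular KZ equation as used in \cite{TL}. At long range it is holomorphic. A conservation law then forces the contribution of the off-diagonal entries to vanish identically.

\subsection{Organization of the article.}
Section 2 constructs a family of differential forms and proves Stokes' formula for them. Sections 3, 4 and 5 deduce the properties of the product, the coproduct and the antipode. Section 6 proves Theorem \ref{ex}. The bracket is assumed unimodular throughout.

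\section{The integrands}

\subsection{Definition of the propagators.}
For $s\notin(-\infty,0]$ put
\[
b(s)=-\int_0^\infty\frac{e^{-t}\,dt}{s+t},\qquad F(s)=e^{-s}b(s).
\]
Then $F'(s)=e^{-s}/s$, and $F(s)-\log s$ is entire. Rotate the ray of integration by $\pm\pi/4$. This shows that, on the part $|s|\ge1$ of either closed half-plane $\pm\operatorname{Im}s\ge0$, the function $b$ is smooth in $1/s$ and vanishes at $s=\infty$.

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $c(\eta)=\chi(\eta)e^{2i\eta}$. Let $z$ lie in the upper half-plane $\HH$, and let $w\ne z$ satisfy $\operatorname{Im}w\ge0$. Write
\[
u=z-w,\qquad u'=\bar z-w,\qquad y=\operatorname{Im}z .
\]
For a real variable $m\neq0$, the \emph{mass}, define
\begin{equation}\label{prop}
2\pi i\,\theta_m(z,w)=\dlog\frac u{u'}+\bigl(1-c(my)\bigr)\dlog(mu')-e^{2imy}b(mu')\,d\chi(my).
\end{equation}
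Here $d$ acts on $m$ as well. Define $\theta_0(z,w)$ by keeping only the first term. Define the loop $\theta_m(z,z)$ by omitting the first term and putting $u'=-2iy$, and set $\theta_0(z,z)=0$.

Since $u'=u-2iy$, we have
\begin{equation}\label{exact}
\begin{aligned}
2\pi i\,e^{-mu}\theta_m(z,w)&=e^{-mu}\dlog(mu)-d\bigl[\chi(my)F(mu')\bigr],\\
2\pi i\,\theta_m(z,z)&=\dlog(my)-d\bigl[\chi(my)F(-2imy)\bigr].
\end{aligned}
\end{equation}
Both forms are closed. For $|my|\ge2$, the forms $2\pi i\,\theta_m(z,w)$ and $2\pi i\,\theta_m(z,z)$ equal $\dlog(mu)$ and $\dlog(my)$ respectively.

\subsection{Definition of the forms $\Omega_n$.}\label{forms}
Fix $r\in\{1,2,3\}$ and let $V=\Rep_{N_1+\dots+N_r}$. Each matrix index $i$ has a \emph{colour} $\operatorname{col}(i)\in\{1,\dots,r\}$. The torus $T=(\C^*)^r$ acts by conjugation and preserves $\pi$. Its fixed locus is the Poisson product $V^T=\prod_j\Rep_{N_j}$.

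To each \emph{gap} $j\in\{1,\dots,r-1\}$ attach a variable $\ell_j>0$, and put $t_{j+1}-t_j=1/\ell_j$. The $(i,i')$ entry $x^\alpha$ of an arrow has mass
\[
m_\alpha=t_{\operatorname{col}(i)}-t_{\operatorname{col}(i')}.
\]
By additivity, every $T$-eigenfunction has a mass.

Take \emph{bulk points} $z_1,\dots,z_n\in\HH$, which may coincide, and real \emph{boundary points} $z_{n+1}<\dots<z_{n+k}$. Let $X_{n,k,r}$ be the space of all $(z,\ell)$, modulo real translations of $z$ and common dilations of $(z,\ell)$. Its dimension is $2n+k+r-3$.

Attach a variable $x_v\in V$ to each point $z_v$, and put
\[
\Theta^v_\alpha=\sum_{w=1}^{n+k}\theta_{m_\alpha}(z_v,z_w)\frac{\p}{\p x_w^\alpha}\qquad(1\le v\le n).
\]
For polynomials $f_1,\dots,f_k$ on $V$, define
\begin{equation}\label{omega}
\Omega_n(f_1,\dots,f_k)=\frac{h^n}{2^nn!}\sum_{\alpha_v,\beta_v}\
\prod_{v=1}^n\Theta^v_{\alpha_v}\Theta^v_{\beta_v}
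\Bigl[\prod_{v=1}^n\pi^{\alpha_v\beta_v}(x_v)\prod_{j=1}^kf_j(x_{n+j})\Bigr],
\end{equation}
with all $x_v$ finally set equal to one point of $V^T$. This is a $2n$-form on $X_{n,k,r}$, singular where bulk points coincide, with values in $\C[V^T]$. Its terms are directed graphs, with a factor $\theta_{m_e}$ for each edge $e$. The same formula makes sense on products of representation spaces.

Suppose that the $f_j$ are traces of elements of $\Sym L$. In each term the matrix indices run along closed loops, and on $V^T$ every such loop has a single colour. These colours determine all the masses. Hence $\Omega_n$ is the image under $\tr_{N_1}\ot\dots\ot\tr_{N_r}$ of a form which is independent of the $N_j$ and has values in a finite-dimensional subspace of $h^n(\Sym L)^{\ot r}$. Finitely many trace maps detect that subspace. \emph{It therefore suffices to prove convergence, and all identities, on representation spaces.}

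\subsection{Proof that $\Omega_n$ is closed.}\label{closed}
Let $f_j$ have mass $\mu_j$. In a nonzero term of \eqref{omega}, the incoming and outgoing masses at each bulk point have equal sums, and the masses entering $z_{n+j}$ add up to $\mu_j$. Write $u_e=z_v-z_w$ for an edge $e$ from $v$ to $w$. We obtain the conservation law
\begin{equation}\label{cons}
\sum_e m_eu_e=-\sum_j\mu_jz_{n+j},
\end{equation}
identically in $z$ and $\ell$. By \eqref{exact}, the form
\[
\exp\Bigl(\sum_j\mu_jz_{n+j}\Bigr)\,\Omega_n
\]
is closed off the diagonals. Except in \S\ref{hc}, the $f_j$ will be $T$-invariant, and then $\Omega_n$ itself is closed there.

We will use twice the following fact:
\begin{equation}\label{zero}
\text{if } g_1+\dots+g_p=0 \text{ and } g_i\neq0,\quad\text{then}\quad\dlog g_1\wedge\dots\wedge\dlog g_p=0 .
\end{equation}
It holds because $\sum g_i\dlog g_i=0$.

Near the diagonals, each $2\pi i\,\theta_{m_e}$ is either smooth or equal to $\dlog u_e$ plus a smooth form. By \eqref{zero}, a product of forms $\dlog u_e$ vanishes unless the edges form a forest. In that case the $u_e$ are part of a complex coordinate system. So $\Omega_n$ is locally integrable. By the formula $d[du/u]=2\pi i\,\delta_{u=0}$, its differential as a current is the sum of its residues along the diagonals $z_v=z_w$.

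These residues vanish. Put $\lambda=\theta_0(z_v,z_w)$. Modulo smooth forms restricting to zero on the diagonal,
\[
\Theta^v_\alpha=\lambda\,\p/\p x^\alpha_w+\Theta_\alpha,\qquad
\Theta^w_\alpha=\lambda\,\p/\p x^\alpha_v+\Theta_\alpha ,
\]
where $\Theta_\alpha$ is the operator of the merged point. This is the reason for the definition of the loops. In the coefficient of $\lambda$, the merged point therefore contributes
\[
\sum\Theta_\beta\Theta_\gamma\Theta_\delta\bigl(\pi^{\alpha\beta}\p_\alpha\pi^{\gamma\delta}\bigr).
\]
The $\Theta$'s anticommute, so this is zero by the Jacobi identity. Thus $\Omega_n$ is a closed current on $X_{n,k,r}$.

\subsection{The compactification.}\label{comp}
Put $y_v=\operatorname{Im}z_v$, so that $y_v=0$ at boundary points. Let $E$ be the real vector space with coordinates $\operatorname{Re}z_v$, $y_v$ for $v\le n$, and $\ell_j$, modulo translation. Let $\mathcal G$ be the set of nonzero intersections of the subspaces
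\[
\{y_v=0\}\ \ (v\le n),\qquad\{\ell_j=0\},\qquad\{z_v=z_w,\ y_v=y_w=0\}\ \ (v\ne w).
\]
Perform the real oriented blow-up of the sphere of $E$ along the members of $\mathcal G$, in order of increasing dimension. Let $\overline X$ be the closure of $X_{n,k,r}$ in the result.

We use the standard description of this blow-up \cite{Ga}. It is a compact manifold with corners. The faces through a given point correspond to a chain $G_1\subset\dots\subset G_d$ in $\mathcal G$. Put $G_0=0$ and $G_{d+1}=E$. Nearby points are parametrized by
\[
e_0+\rho_1e_1+\rho_1\rho_2e_2+\dots+\rho_1\cdots\rho_de_d,\qquad\rho_i\ge0 .
\]
Here $e_i\in G_{i+1}\cap G_i^\perp$ is a unit vector, and every member of $\mathcal G$ containing $G_i$ and $e_i$ contains $G_{i+1}$.

Consequently the projection to any $E/G$ is a monomial $\rho_1\cdots\rho_i$ times a smooth nonvanishing vector. These monomials are totally ordered by divisibility. A \emph{logarithmic form} is a polynomial in the $d\rho_i/\rho_i$ whose coefficients are smooth forms.

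\begin{lem}\label{local}
Near any point of $\overline X$ there are coordinates including the $\rho_i$ and some complex functions $\zeta_v$, with the following property. Each $2\pi i\,\theta_{m_e}$ is a logarithmic form, possibly plus one term $\dlog(\zeta_v-\zeta_w)$, where one of $\zeta_v,\zeta_w$ may be $0$.
\end{lem}

\begin{proof}
Each of $y_v$, $\ell_j$, $1/m_e$ and $u'_e$ is a monomial times a smooth unit, and the ratios $u/u'$ and $y/u'$ are smooth. So $\dlog(mu')$ is logarithmic.

Locally, one of $my$ and $1/(my)$ is smooth. Hence $c(my)$ and $\chi(my)$ are smooth. On the support of $d\chi(my)$ we have $|mu'|\ge1$, and $1/(mu')=(y/u')/(my)$ is smooth. So the last term of \eqref{prop} is smooth.

The first term is smooth unless $u/u'$ vanishes at the given point. Vanishing means that two bulk points are at hyperbolic distance zero, which is an equivalence relation. Choose a base point $v_0$ in each class, and put $\zeta_v=(z_v-z_{v_0})/y_{v_0}$ for $v$ in that class. These functions are smooth, and within a class
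\[
u/u'=(\zeta_v-\zeta_w)/(\bar\zeta_v-\zeta_w-2i).
\]

It remains to see that the $\zeta_v$ with $v\ne v_0$ are independent along the stratum. The linear vector fields $y_v\,\p/\p\operatorname{Re}z_v$ and $y_v\,\p/\p y_v$ preserve every member of $\mathcal G$. So they lift to $\overline X$ and are tangent to all faces. At the given point they send $\zeta_v$ to $1$ and $i$, and they kill the other $\zeta_w$.
\end{proof}

Apply the forest argument of \S\ref{closed} in these coordinates. In the basis formed by the $d\rho_i/\rho_i$ and the other coordinate differentials, the coefficients of $\Omega_n$ are smooth functions of $\rho$ with values in $L^1_{\rm loc}$. To \emph{restrict} $\Omega_n$ to the face $\rho_i=0$, we put $\rho_i=0$ in the coefficients and retain the symbol $d\rho_i/\rho_i$.

\subsection{Restriction to the faces.}
A face of $\overline X$ is given by a set $J$ of gaps and by disjoint \emph{clusters} $C_1,\dots,C_q$ of points, collapsing to real points $p_1<\dots<p_q$. Near a generic point of the face,
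\[
z_v=p_i+\varepsilon z'_v\quad(v\in C_i),\qquad\ell_j=\varepsilon\ell'_j\quad(j\in J),\qquad\varepsilon\to0 .
\]
We count each remaining boundary point as a \emph{trivial} cluster. The $n_0$ remaining bulk points are called \emph{outer}.

The open face is the product of $X_{n_0,q,r-|J|}$ and an inner space. The inner space consists of all $(z',\ell')$, modulo one translation for each cluster and a common dilation.

Let $V_J\subset V$ be the block diagonal locus obtained by cutting the colours at the gaps in $J$. Let $\Omega^{C_i}$ be the form \eqref{omega} of the cluster $C_i$, in which the colours within each block are merged. It has values in $\C[V_J]$. Let $\Omega^{\rm out}$ be the form \eqref{omega} for $V_J$, with the gaps outside $J$.

\begin{prop}\label{face}
For $T$-invariant $f_j$, the restriction of $\Omega_n$ to the face is
\[
\Omega^{\rm out}(\Omega^{C_1},\dots,\Omega^{C_q}),
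\]
up to the multinomial factor that disappears on summing over labellings of the bulk points. In particular, it does not contain $d\varepsilon/\varepsilon$.
\end{prop}

\begin{proof}
Write $m_e=m'_e/\varepsilon+O(1)$. Call $e$ \emph{heavy} if $m'_e\ne0$, and \emph{light} otherwise. Call $e$ \emph{long} if it is not a loop and its ends do not lie in one cluster. Formula \eqref{prop} gives the following restrictions.
\begin{enumerate}
\item An edge inside a cluster gives $\theta_{m'_e}$ in the inner coordinates.
\item A light edge leaving a cluster gives $0$, since $u/u'\to1$ and $c(my)\to1$.
\item A light edge starting at an outer point gives the outer propagator.
\item A heavy long edge gives a function times $\dlog(m'_eu_e/\varepsilon)$, with $u_e$ evaluated at $\varepsilon=0$. If the edge leaves a cluster, this uses $u/u'\to1$ and $b(mu')\to0$.
\item A heavy loop at an outer point gives $\kappa_e=\dlog(m'_ey/\varepsilon)/2\pi i$.
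\end{enumerate}
The leading term of \eqref{cons} says that $\sum m'_eu_e=0$, where the sum is over the heavy long edges. By \eqref{zero}, every graph with a heavy long edge restricts to zero.

Next we cancel the heavy loops at an outer point. All other derivatives acting there are light, hence tangent to $V_J$. So it suffices to prove that, on $V_J$,
\begin{equation}\label{loops}
\sum_{\alpha\text{ heavy}}\kappa_\alpha\,\p_\alpha\pi^{\alpha\beta}=0\quad(\beta\text{ light}),\qquad
\sum_{\alpha,\beta\text{ heavy}}\kappa_\alpha\kappa_\beta\,\p_\alpha\p_\beta\pi^{\alpha\beta}=0 .
\end{equation}
The form $\kappa_\alpha$ depends only on the unordered pair of blocks to which $x^\alpha$ belongs.

For any decomposition into two blocks, subtract the unimodularity identity of the block diagonal locus from that of $V$. On that locus we get
\begin{equation}\label{uni}
\sum_{\alpha\text{ off-diagonal}}\p_\alpha\pi^{\alpha\beta}=0\qquad(\beta\text{ diagonal}).
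\end{equation}
If $|J|=1$ there is only one form $\kappa$, and \eqref{loops} follows.

If $|J|=2$, let $A$ and $B$ range over the pairs $12,13,23$, and put
\[
d_A^\beta=\sum_{\alpha\in A}\p_\alpha\pi^{\alpha\beta},\qquad
g_{A,B}=\sum_{\beta\in B}\p_\beta d_A^\beta=-g_{B,A}.
\]
For the decomposition $12|3$, identity \eqref{uni} reads $d_{13}^\beta+d_{23}^\beta=0$. Together with the other two decompositions, it gives $d_A^\beta=0$ on $V_J$ for light $\beta$. Taking $\beta\in12$ and differentiating gives $g_{13,12}+g_{23,12}=0$, and similarly for the other two. Hence $g_{12,23}=g_{23,13}=g_{13,12}$ on $V_J$. The second sum in \eqref{loops} is therefore a multiple of
\[
\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{13}+\kappa_{13}\kappa_{12}.
\]
This vanishes, because the masses add, so that $\kappa_{13}=s\kappa_{12}+(1-s)\kappa_{23}$ for a function $s$.

Only edges of types 1 and 3 remain. The edges entering a cluster differentiate $\Omega^{C_i}$ by the Leibniz rule, which gives the stated formula.
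\end{proof}

\subsection{Stokes' formula.}
By Proposition \ref{face}, every coefficient of $\Omega_n$ involving $d\rho_i/\rho_i$ vanishes at $\rho_i=0$. Thus, in the \emph{ordinary} coordinate basis, the coefficients are still smooth in $\rho$ with values in $L^1_{\rm loc}$. In particular, $\int\Omega_n$ converges absolutely when $k+r=3$.

When $k+r=4$, we have, for every smooth function $\psi$ on $\overline X$,
\begin{equation}\label{stokes}
\int_{\overline X}d\psi\wedge\Omega_n=\int_{\p\overline X}\psi\,\Omega_n .
\end{equation}
To see this, use a partition of unity to work in one chart. Apply the closed current $\Omega_n$ to $\psi\prod_i(1-\chi(\rho_i/\epsilon))$, and let $\epsilon\to0$.

\begin{lem}\label{count}
A face contributes to \eqref{stokes} only if $q=3-r+|J|$. If $J=\emptyset$, it must also have exactly one nontrivial cluster, and this cluster contains exactly two boundary points.
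\end{lem}

\begin{proof}
The degree $2n_0$ of $\Omega^{\rm out}$ must equal the dimension $2n_0+q+r-|J|-3$ of the outer factor. If $J=\emptyset$, each $\Omega^{C_i}$ is pulled back from the quotient by dilations of its own cluster. With two nontrivial clusters, the product would be pulled back from a space of smaller dimension. So there is only one, and $q=k-1$ gives the last claim.
\end{proof}

For $k\ge1$ we orient $X_{n,k,r}$ as a bundle over $X_{0,k,r}$ with complex fibre $\HH^n$. If $k+r=4$, the base is an interval. Passing to outer and inner coordinates preserves complex orientations. So a face lying over an endpoint enters \eqref{stokes} with the sign of that endpoint.

\section{The product}

\subsection{Definition of $*$.}
Take $r=1$, and put the two boundary points at $0$ and $1$. Define
\begin{equation}\label{star}
f*g=\sum_{n\ge0}\int_{X_{n,2,1}}\Omega_n(f,g).
\end{equation}
On $\Rep_N$ this is Kontsevich's formula with the logarithmic propagator. By \S\ref{forms} it also defines a product on $H$, and $\tr_N$ respects the two products.

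For real $p$ we have $\theta_0(z,p)=d\arg(z-p)/\pi$, so $\int_\HH\theta_0(z,0)\theta_0(z,1)=\frac12$. Hence $f*g\equiv fg+\frac h2\{f,g\}$ modulo $h^2$. On a Poisson product of two spaces the integrals factor, so the star product is the tensor product of the two star products.

\subsection{Associativity of $*$.}
Apply \eqref{stokes} with $(k,r)=(3,1)$ and $\psi=1$. By Lemma \ref{count}, the contributing faces give $(f_1*f_2)*f_3$ and $f_1*(f_2*f_3)$, and they lie over opposite endpoints. This proves associativity.

For $n\ge1$, the forms $\Omega_n(f,1)$ and $\Omega_n(1,f)$ are pulled back from $X_{n,1,1}$, which has dimension $2n-1$. So they vanish, and $1$ is a unit.

\section{The coproduct}

\subsection{Definition of $\Delta$.}\label{defcop}
Take $r=2$, put the boundary point at $0$, and set $\ell_1=1$. For $T$-invariant $f$ define
\begin{equation}\label{cop}
\Delta f=\sum_{n\ge0}\int_{X_{n,1,2}}\Omega_n(f)\ \in\ \C[\Rep_{N_1}\times\Rep_{N_2}][[h]].
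\end{equation}
Modulo $h$ this is restriction to $V^T$. By \S\ref{forms}, it also defines a map $\Delta:H\to H\ot H$.

If all masses vanish, the terms with $n\ge1$ are pulled back from $X_{n,1,1}$ and are zero. Taking $N_1=0$ or $N_2=0$, we see that the augmentation $\tr_0$ is a counit. For the same reason, on a product of $V$ with a massless factor, formula \eqref{cop} gives $\Delta\ot1$. Finally $\Delta1=1$, since $\dim X_{n,0,2}<2n$.

\subsection{The bialgebra condition.}\label{bialg}
Apply \eqref{stokes} with $(k,r)=(2,2)$ and $\psi=1$. By Lemma \ref{count}, the faces with $J=\emptyset$ contribute $\Delta(f*g)$.

The faces with $J=\{1\}$ have two clusters. A cluster without a boundary point contributes zero, again because $\dim X_{n,0,2}<2n$. So each cluster contains one boundary point, and these faces contribute $\Delta f*\Delta g$. The two kinds of face lie over opposite endpoints. Hence
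\[
\Delta(f*g)=\Delta f*\Delta g .
\]

\subsection{Proof that $\Delta$ is a Harish-Chandra homomorphism.}\label{hc}
Let $r=2$, and let $f$ and $g$ have masses $\mu>0$ and $-\mu$. We claim that
\begin{equation}\label{kill}
\Delta(f*g)=0 .
\end{equation}
By \S\ref{closed}, the form $e^{-\mu(z_{n+2}-z_{n+1})}\Omega_n(f,g)$ is a closed current. Locally, $\mu(z_{n+2}-z_{n+1})$ is a positive unit times a monomial or an inverse monomial. So the exponential is smooth on $\overline X$. It vanishes to infinite order on the faces with $J=\{1\}$ that separate the two boundary points.

On every other face, either $J=\emptyset$ or the right side of \eqref{cons} has no term of order $1/\varepsilon$. So the proofs of Proposition \ref{face} and of \eqref{stokes} apply. The argument of \S\ref{bialg} now leaves only the term $\Delta(f*g)$, which proves \eqref{kill}.

An invariant polynomial vanishing on $V^T$ is a sum of such products $fg$. By induction on powers of $h$, the map $\Delta$ is surjective on $\C[V]^T[[h]]$, and its kernel is the closed span of the products in \eqref{kill}. This is the meaning of Theorem \ref{main}(d): $\Delta$ identifies the Cartan subquotient of the quantization of $V$ with the quantization of $V^T$.

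\subsection{The Moyal case and the classical limit.}
Suppose first that $\pi$ is constant. Then all edges end at boundary points and the integrals factor. So $*$ is the Moyal product, and
\[
\Delta f=\exp\Bigl(hW\sum_{m_\alpha=1}\pi^{\alpha\beta}\p_\alpha\p_\beta\Bigr)f\,\Big|_{V^T},\qquad
W=\int_\HH\theta_1(z,0)\,\theta_{-1}(z,0).
\]
Apply \eqref{kill} to linear functions with $f*g=fg+h/2$. This gives $W=-\frac12$. For a double quiver the exponent becomes
\[
\frac h2\sum_{e}\sum_{i,j}\operatorname{sgn}\bigl(\operatorname{col}(j)-\operatorname{col}(i)\bigr)\frac{\p^2}{\p e_{ij}\,\p e^*_{ji}},
\]
where $e$ runs over the arrows of the undoubled quiver. On necklaces, this operator cuts out a pair $e,e^*$ and glues the ends. The sign is $+1$ if the tail and head of $e$ receive the colours $1,2$, and $-1$ if they receive $2,1$. These are the rules of \cite[\S3.1]{GS}.

Now let $\pi$ be general, and consider the term $n=1$ of \eqref{cop}. The graph with two loops vanishes, since both loops are multiples of $dy$. By \eqref{uni}, the graphs with one loop add up to
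\[
h\sum_{m_\alpha=1}\p_\alpha\pi^{\alpha\beta}\,\p_\beta f\cdot
\int_\HH\bigl(\theta_1(z,z)-\theta_{-1}(z,z)\bigr)\theta_0(z,0).
\]
By \eqref{exact}, the integral equals
\[
\lim_{y\to0^+}\frac{F(-2iy)-F(2iy)}{2\pi i}=-\frac12 .
\]
Adding the graph without loops, whose weight is $W$, we obtain
\[
\Delta f\equiv\Bigl(f-\frac h2\sum_{m_\alpha=1}\p_\alpha\{x^\alpha,f\}\Bigr)\Big|_{V^T}\pmod{h^2}.
\]
For $f\in L$, the sum of $\p_\alpha\{x^\alpha,f\}$ over $m_\alpha=-1$ is the trace of $\delta(f)$. The sum over $m_\alpha=1$ is the trace of its flip. By \eqref{uni} and the skew-symmetry of $\pi$, the two sums add up to zero. This completes the proof of Theorem \ref{main}(a).

\subsection{Coassociativity of $\Delta$.}
Take $r=3$. The function $s=\ell_2/(\ell_1+\ell_2)$ is smooth on $\overline X$. Let $\Delta_sf$ be the sum over $n$ of the integrals of $\Omega_n(f)$ over the fibre of $s$ in $X_{n,1,3}$. Let $B_s\,ds$ be the push-forward along $s$ of the top-degree forms $\Omega_n$ on $X_{n,0,3}$, summed over $n\ge1$. Both are integrable in $s$ at each order in $h$, and $B_s\in hH^{\ot3}$.

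Apply \eqref{stokes} with $(k,r)=(1,3)$ and $\psi=\psi(s)$. By Lemma \ref{count} and \S\ref{defcop}, the contributing faces are the following.
\begin{itemize}
\item $J=\{2\}$, with one cluster. It lies over $s=0$ and gives $(\Delta\ot1)\Delta f$.
\item $J=\{1\}$, with one cluster. It lies over $s=1$ and gives $(1\ot\Delta)\Delta f$.
\item $J=\{1,2\}$, with two clusters, one of which has no boundary point. These faces give $B_s*\Delta_sf$ and $\Delta_sf*B_s$.
\end{itemize}
The last two terms occur at the two ends of the line of positions of the extra cluster, so they have opposite signs. Choosing the orientation of $X_{n,0,3}$ accordingly, we get
\[
\int_0^1\psi'\,\Delta_sf\,ds=\psi(1)(1\ot\Delta)\Delta f-\psi(0)(\Delta\ot1)\Delta f-\int_0^1\psi\,[B_s,\Delta_sf]_*\,ds .
\]
Thus $\Delta_sf$ agrees almost everywhere with an absolutely continuous solution of
\[
\frac d{ds}\Delta_sf=[B_s,\Delta_sf]_*,
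\]
whose end values are the two iterated coproducts. Solve $\varphi_s'=B_s*\varphi_s$ with $\varphi_0=1$, order by order in $h$. Then $\varphi=\varphi_1$ satisfies Theorem \ref{main}(b).

Suppose now that the bracket is filtered, and give each matrix entry the weight of its arrow. Then $\pi^{\alpha\beta}$ has weight at most that of $x^\alpha x^\beta$. In a term of $B_s$ there are no functions $f_j$, and every upper index is contracted with a derivative. So the term has weight at most zero. Since the weights are positive, $B_s$ is a constant function on $V^T$. It is therefore central, and $\Delta$ is coassociative.

\section{The antipode}
In the filtered case, $H$ is now a bialgebra which reduces modulo $h$ to the Hopf algebra $\Sym L$. The identity map is invertible for convolution modulo $h$. By completeness it is invertible, and its inverse is the antipode.

The terms of order $h^2$ in coassociativity and in multiplicativity give, as usual, the co-Jacobi identity and the cocycle condition for $\delta$. This finishes the proof of Theorem \ref{main}.

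\section{Proof of Theorem \ref{ex}}
Let $Q$ have vertices $0$ and $1$, loops $x,y,b_1,b_2,c_1,c_2$ at $1$, and arrows $e:0\to1$ and $e':1\to0$.

Where $x$ and $y$ are invertible, use the matrix coordinates
\[
q=x^{-1},\quad p=y^{-1},\quad b_ix,\quad c_iy,\quad ex,\quad x^{-1}e' .
\]
Put $\db{q,p}=1\ot1$, and let all other brackets between these coordinates vanish. Let $g\in\{b_1,b_2,e\}$ and $c\in\{c_1,c_2\}$. By the Leibniz rules, the nonzero brackets of arrows are, up to skew-symmetry,
\begin{align*}
\db{x,y}&=yx\ot xy, & \db{g,y}&=-y\ot gxy, & \db{e',y}&=ye'\ot xy,\\
\db{x,c}&=-cyx\ot x, & \db{g,c}&=cy\ot gx, & \db{e',c}&=-cye'\ot x .
\end{align*}
They are polynomial. They satisfy the double Jacobi identity, since they come from a constant bracket by a change of variables.

Let $(n_0,n_1)$ be the dimension vector. Up to sign, the Jacobian of the change of variables is
\[
(\det x)^{-2n_1+2n_1+n_0-n_0}\,(\det y)^{-2n_1+2n_1}=1 .
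\]
So the bracket is unimodular.

The derivation $X_x$ fixes nothing but $p$ among the new coordinates in the following sense: it sends $p$ to $x^2$ and the others to zero. Hence $X_x(y)=-yx^2y$ and $X_x(c)=cyx^2$, and $X_x$ kills the remaining arrows. Write $u\wedge v=u\ot v-v\ot u$. Formula \eqref{delta} gives
\[
\delta(x)=1_1\wedge f,\qquad f=yx^2 .
\]
Next, $X_f(q)=-yx^2y$. Therefore
\[
X_f(e)=-e\,xyx^2y,\qquad X_f(e')=xyx^2y\,e' .
\]
The values of $X_f$ on the loops involve only loops. So
\[
\delta(f)=-1_0\wedge xyx^2y+(\text{terms not involving }1_0).
\]
Since $\delta(1_1)=0$, the co-Jacobi expression at $x$ is a nonzero multiple of $1_1\wedge\delta(f)\in\Lambda^3L$. This contains the nonzero term $1_1\wedge1_0\wedge xyx^2y$, so the co-Jacobi identity fails. \qed

\end{document}
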